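# Random reals as certificates: ITTM-randomness is strictly stronger than randomness over $L_\Sigma$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anglès d'Auriac and Monin asked whether every real that is random over $L_\Sigma$ is random for infinite time Turing machines (ITTMs). They proved that the analogous statement for genericity is true. We show that the answer for randomness is no: there is a perfect, semidecidable null set of reals that are mutually random over $L_\Sigma$. We determine the degrees of all counterexamples. We also show that ITTM-randomness is not randomness over any level of $L$, and we compute its Borel complexity. The proof resembles the guess-and-verify method that Deolalikar, Hamkins and Schindler used to separate $P$ from $NP\cap\text{co-}NP$ for these machines.

## 1. Introduction

Let $\lambda<\zeta<\Sigma$ be the suprema of the writable, eventually writable and accidentally writable ordinals of infinite time Turing machines [HL]. Let $\lambda^x,\zeta^x,\Sigma^x$ be their relativizations to a real $x\in2^\omega$. We write $y\le_\infty x$ if some machine halts on input $x$ with output $y$. A set of reals is *semidecidable* if it is the set of inputs on which some machine halts.

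A real is *ITTM-random* if it lies in no semidecidable null set. It is *random over $L_\alpha$* if it lies in no null Borel set coded in $L_\alpha$. We abbreviate "random over $L_\Sigma$" to *$\Sigma$-random*.

### Previous results

Carl and Schlicht studied ITTM-randomness as an analogue of $\Pi^1_1$-randomness and proved the following.

**Theorem CS** [CS, Theorem 4.4]. *A real $x$ is ITTM-random if and only if it is $\Sigma$-random and $\Sigma^x=\Sigma$.*

They also showed that any real computable from each of two mutually ITTM-random reals is writable.

Anglès d'Auriac and Monin [AM] asked whether the condition $\Sigma^x=\Sigma$ is redundant:

> Is every $\Sigma$-random real ITTM-random?

They proved that the condition is redundant for category: ITTM-genericity coincides with genericity over $L_\Sigma$. The question for measure is the main problem left open in their paper. To our knowledge it has remained open since.

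### New results

**Theorem A.** *There is a perfect set $P\subseteq2^\omega$ such that:*

1. *the join of any finitely many distinct members of $P$ is $\Sigma$-random;*
2. *$\lambda^x>\Sigma$ for every $x\in P$;*
3. *$P$ is null and semidecidable.*

*In particular, every member of $P$ is $\Sigma$-random and not ITTM-random.*

By (2), each member of $P$ computes every real in $L_\Sigma$, including the infinite time halting problem. So the Carl–Schlicht theorem on mutually random reals fails for $\Sigma$-randomness.

Let $s_\zeta$ be the tape contents of the universal machine at time $\zeta$ on input $0$. The next result is an analogue of the Kučera–Gács theorem (see [N]).

**Theorem B.** *A $\Sigma$-random real $x$ is ITTM-random if and only if $s_\zeta\not\le_\infty x$. The $\le_\infty$-degrees that contain a $\Sigma$-random real which is not ITTM-random are exactly the degrees that compute $s_\zeta$.*

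The last result shows that changing the model $L_\Sigma$ cannot restore the equivalence. Its second part is the analogue of Monin's theorem on $\Pi^1_1$-randomness [Mo].

**Theorem C.** *Let $R$ be the set of ITTM-random reals.*

1. *There is no ordinal $\alpha$ such that $R$ is the set of reals random over $L_\alpha$. There is no set $Z\subseteq 2^\omega$ such that $R$ is the set of reals Martin-Löf random relative to every $z\in Z$.*
2. *$R$ is $\mathbf\Pi^0_3$ and not $\mathbf\Sigma^0_3$.*

### Method

Deolalikar, Hamkins and Schindler [DHS, §5] showed that although no machine can write $\Sigma$, a machine can guess it and verify the guess in time $\Sigma$. They identify $\Sigma$ by the first repetition of the universal computation. They control false guesses by admissibility, which $\Sigma$ itself lacks. This gives certificates for both answers to the halting problem.

Our proof has a similar shape, with a random real in the role of a certificate. Our verifier guesses an ordinal $\alpha$, intended to be $\zeta$, and waits for the universal computation to come close to its configuration at time $\alpha$. At each closer return it tests a longer initial segment of the input. For the true guess, the tests continue cofinally in $\Sigma$. This leaves time to build a $\Sigma$-random real that passes all of them. For a false guess $\alpha<\zeta$, admissibility implies that either the guess is refuted or the tests stop after finitely many rounds.

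The obstacle is that guesses of the last kind are never refuted. The new step is to count them: at most $2^{n+1}$ stop at round $n$. Together they therefore accept only a set of small measure, which a random real can avoid. An open set of small measure can be dense, so there is no conflict with the genericity theorem of [AM].

## 2. Preliminaries

We write $\mu$ for the fair-coin measure and identify finite powers of $2^\omega$ with $2^\omega$ by interleaving. For a string $\sigma$, or a set $E$ of strings, $[\sigma]$ and $[E]$ denote the open sets they generate. The symbol $\prec_n$ denotes $\Sigma_n$-elementarity.

### Machines

We use the conventions of [HL]. At a limit time, each cell holds the limsup of its earlier values, and the head position and state are fixed. Call $(\alpha,\beta)$ an *extendible pair* if $\omega\le\alpha<\beta$ and $L_\alpha\prec_2L_\beta$.

We use the following standard results [HL, W1, W2]. See also [CSW, §2] and [W3, §2].

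**(F1)** For every $x$,
$$L_{\lambda^x}[x]\prec_1L_{\zeta^x}[x]\prec_2L_{\Sigma^x}[x].$$
The ordinals $\lambda^x$ and $\zeta^x$ are $x$-admissible, and $\Sigma^x$ is a limit of $x$-admissibles. The pair $(\zeta,\Sigma)$ is the lexicographically least extendible pair. In $L_\Sigma$, every set is countable.

**(F2)** We have $y\le_\infty x$ if and only if $y\in L_{\lambda^x}[x]$. For every $\Sigma_1$ formula $\varphi$, the set $\{x:L_{\lambda^x}[x]\models\varphi(x)\}$ is semidecidable.

No extendible pair has second coordinate below $\Sigma$, since its existence would reflect to $L_\zeta$. Also, $(\zeta,\Sigma)$ is the only extendible pair with second coordinate $\Sigma$. Indeed, two different first coordinates would themselves form an extendible pair below $\Sigma$.

**Lemma 1.** *For every $x$, either $(\zeta^x,\Sigma^x)=(\zeta,\Sigma)$ or $\lambda^x>\Sigma$.*

*Proof.* The $L$-hierarchy is uniformly $\Sigma_1$-definable, so relativizing a $\Sigma_2$ formula to $L$ gives a $\Sigma_2$ formula. Hence $(\zeta^x,\Sigma^x)$ is an extendible pair. If it differs from $(\zeta,\Sigma)$, then $\Sigma^x>\Sigma$. The $\Sigma_1$ sentence "there is an extendible pair" then holds in $L_{\Sigma^x}[x]$, and so in $L_{\lambda^x}[x]$. Thus $\lambda^x>\Sigma$. ∎

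Fix the usual non-halting universal program, which on input $x$ simulates all programs on input $x$. Let $s^x_\gamma\in2^\omega$ list the contents of its tapes at time $\gamma$, and put $s_\gamma=s^0_\gamma$. Every real accidentally writable from $x$ is Turing reducible to some $s^x_\gamma$.

A *loop for $x$* is a pair of limit ordinals $\alpha<\beta$ such that $s^x_\alpha=s^x_\beta$, and $s^x_\gamma\le s^x_\alpha$ pointwise for all $\gamma\in[\alpha,\beta]$. The following fact is also standard.

**Lemma 2.** *If $(\alpha,\beta)$ is a loop for $x$, then $\beta\ge\Sigma^x$.*

*Proof.* The computation repeats the segment $[\alpha,\beta)$ forever, since at a limit of repetitions the limsup rule again produces $s^x_\alpha$. Suppose $\beta<\Sigma^x$, and choose an $x$-admissible $\eta$ with $\beta<\eta<\Sigma^x$. All the reals $s^x_\gamma$ lie in $L_\eta[x]$. Hence all ordinals accidentally writable from $x$ are below $\eta$, a contradiction. ∎

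### Randomness

We say *$z$-random* for Martin-Löf random relative to $z$. Fix the standard universal oracle test $(U^z_j)_{j<\omega}$, as in [N]. These sets are uniformly $\Sigma^0_1(z)$, and $\mu(U^z_j)\le2^{-j}$. For every Martin-Löf test $(C_k)$ relative to $z$ and every $j$, some $C_k$ is contained in $U^z_j$. Every nonempty subtuple of a $z$-random tuple, in any order, is $z$-random.

We also use the effective regularity of measure (see [S, Chapter IV] and [N, Chapter 9]). Since $L_\Sigma$ is a union of admissible sets, it takes the following form.

**(F3)** For every Borel set $B$ coded in $L_\Sigma$, there are closed sets $F_j$ and open sets $V_j$ with $F_j\subseteq B\subseteq V_j$ and $\mu(V_j\setminus F_j)\le2^{-j}$, such that both sequences are coded in $L_\Sigma$.

In particular, a real is $\Sigma$-random if and only if it is $z$-random for every real $z\in L_\Sigma$.

### Definability

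Call a partial function on $L_\Sigma$ *effective* if its graph is $\Sigma_1$ over $L_\Sigma$ without parameters. Since $L_\zeta\prec_1L_\Sigma$, such a function sends arguments in $L_\zeta$ to values in $L_\zeta$ whenever it is defined. The same formula defines its restriction over $L_\zeta$.

The map $\beta\mapsto\langle s_\gamma:\gamma\le\beta\rangle$ and the Turing jump are effective. For a limit ordinal $\beta<\Sigma$, let $z_\beta$ be the $<_L$-least real that has every real of $L_\beta$ among its columns. Since $L_\beta$ is countable in $L_\Sigma$, we have $z_\beta\in L_\Sigma$. The map $\beta\mapsto z_\beta$ is effective.

## 3. Counting false guesses

For a limit ordinal $\alpha<\Sigma$ and $n<\omega$, define the *$n$th return time*
$$r_n(\alpha)=\text{the least limit }\gamma\in(\alpha,\Sigma)\text{ with }s_\gamma\restriction n=s_\alpha\restriction n,$$
if there is one. The partial map $(\alpha,n)\mapsto r_n(\alpha)$ is effective, and $r_0(\alpha)=\alpha+\omega$. If $r_{n+1}(\alpha)$ is defined, then so is $r_n(\alpha)$, and $r_n(\alpha)\le r_{n+1}(\alpha)$.

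Call a limit ordinal $\alpha<\Sigma$ *viable* if for every $\beta\in(\alpha,\Sigma)$ there is an $n$ such that no limit $\gamma\in(\alpha,\beta]$ satisfies $s_\gamma\restriction n=s_\alpha\restriction n$.

Given the sequence $\langle s_\gamma:\gamma\le\beta\rangle$, the quantifiers on $n$ and $\gamma$ are bounded. So viability is $\Pi_1$ over $L_\Sigma$. By elementarity, the same formula defines the viable ordinals below $\zeta$ over $L_\zeta$.

Part (a) of the next lemma is a version of Welch's proof that $\Sigma$ is inadmissible; compare [W3, §2.1].

**Lemma 3.**

(a) *All $r_n(\zeta)$ are defined, and $\sup_n r_n(\zeta)=\Sigma$. In particular, $\zeta$ is viable.*

(b) *If $\alpha<\zeta$ is viable, there is a largest $n$ for which $r_n(\alpha)$ is defined. We denote it by $n(\alpha)$.*

(c) *For each $n$, at most $2^{n+1}$ viable ordinals $\alpha<\zeta$ have $n(\alpha)=n$.*

*Proof.* (a) Fix $n$ and let $t=s_\zeta\restriction n$. Let $\psi(\delta)$ be the $\Sigma_1$ statement that $s_\gamma$ extends $t$ for some limit $\gamma>\delta$. For every $\delta<\zeta$ it holds in $L_\Sigma$, with witness $\zeta$. So it holds in $L_\zeta$. The $\Pi_2$ statement $\forall\delta\,\psi(\delta)$ therefore holds in $L_\zeta$, and hence in $L_\Sigma$. Taking $\delta=\zeta$ shows that $r_n(\zeta)$ is defined.

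If $s_\zeta(i)=0$, there is $\delta<\zeta$ such that $L_\zeta$ satisfies "$s_\gamma(i)=0$ for all $\gamma\ge\delta$". This $\Pi_1$ statement passes to $L_\Sigma$. Thus
$$s_\gamma\le s_\zeta\quad\text{pointwise, whenever }\zeta\le\gamma<\Sigma.\tag{1}$$

Let $\rho=\sup_nr_n(\zeta)$, a limit ordinal above $\zeta$. Suppose $\rho<\Sigma$. If $s_\zeta(i)=1$, then $s_{r_n(\zeta)}(i)=1$ for all $n>i$. The return times are either eventually equal to $\rho$ or cofinal below $\rho$. In both cases $s_\rho(i)=1$. Together with (1), this shows that $(\zeta,\rho)$ is a loop for $0$, contrary to Lemma 2.

(b) Otherwise $n\mapsto r_n(\alpha)$ is a total function from $\omega$ to $\zeta$ that is $\Sigma_1$ over $L_\zeta$ in the parameter $\alpha$. By admissibility it is bounded by some $\beta<\zeta$. This $\beta$ shows that $\alpha$ is not viable.

(c) Suppose $\alpha<\alpha'$ are two such ordinals. If $s_\alpha\restriction(n+1)=s_{\alpha'}\restriction(n+1)$, then $\alpha'$ witnesses that $r_{n+1}(\alpha)$ is defined, which it is not. So the map $\alpha\mapsto s_\alpha\restriction(n+1)$ is injective on these ordinals. ∎

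## 4. Certificates

A *scheme* $D$ assigns to each $k<\omega$ and each finite sequence of reals $(w_0,\dots,w_n)$ a finite set of strings $D_k(w_0,\dots,w_n)$, subject to two requirements.

- One fixed Turing functional computes a canonical index of this set from $k$, $n$ and $(w_0\oplus\dots\oplus w_n)''$.
- $\mu\big([D_k(w_0,\dots,w_n)]\big)\le2^{-2n-k-2}$.

Given a scheme, whenever $r_n(\alpha)$ is defined we put
$$E_k(\alpha,n)=D_k\big(z_{r_0(\alpha)},\dots,z_{r_n(\alpha)}\big).$$
This is an effective partial function of $(k,\alpha,n)$.

**Lemma 4.** *For every scheme there is a $k$ such that every real*
$$x\in\Big(\bigcap_n[E_k(\zeta,n)]\Big)\setminus U_1^{z_{\zeta+\omega}}$$
*satisfies $\lambda^x>\Sigma$.*

*Proof.* Define the open sets
$$C_k=\bigcup\big\{[E_k(\alpha,n(\alpha))]:\alpha<\zeta\text{ is viable}\big\}.$$
By Lemma 3(c),
$$\mu(C_k)\le\sum_{n<\omega}2^{n+1}\cdot2^{-2n-k-2}=2^{-k}.$$
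The set
$$\{(k,\sigma):\sigma\in E_k(\alpha,n(\alpha))\text{ for some viable }\alpha<\zeta\}$$
is definable over $L_\zeta$. It is therefore coded by a real in $L_{\zeta+\omega}$, and that real is a column of $z_{\zeta+\omega}$. So $(C_k)$ is a Martin-Löf test relative to $z_{\zeta+\omega}$. Fix $k$ with
$$C_k\subseteq U_1^{z_{\zeta+\omega}}.$$

Let $x$ be as in the statement for this $k$. Then $x\notin C_k$. Suppose that $\lambda^x\le\Sigma$. By Lemma 1 and (F1),
$$L_\zeta[x]\prec_2L_\Sigma[x].$$
Consider the statement
$$\theta(x):\quad\exists\alpha\,\Big(\alpha\text{ is viable}\ \wedge\ \forall n\,\forall E\,\big(E=E_k(\alpha,n)\rightarrow\exists\sigma\in E\ (\sigma\subset x)\big)\Big).$$
Here "$\alpha$ is viable" and "$E=E_k(\alpha,n)$" stand for their $\Pi_1$ and $\Sigma_1$ definitions, relativized to $L$. Both conjuncts are then $\Pi_1$, so $\theta$ is $\Sigma_2$.

By Lemma 3(a) and the choice of $x$, the ordinal $\zeta$ witnesses $\theta(x)$ in $L_\Sigma[x]$. So $\theta(x)$ holds in $L_\zeta[x]$, with some witness $\alpha<\zeta$. This $\alpha$ is viable, and $x\in[E_k(\alpha,n)]$ whenever $r_n(\alpha)$ is defined. By Lemma 3(b) we may take $n=n(\alpha)$. This gives $x\in C_k$, a contradiction. ∎

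## 5. A perfect set of random certificates

The next lemma involves only classical computability. It is an effective version of Mycielski's construction of perfect independent sets for measure [My]. What matters here is that level $n$ of the tree depends only on the first $n+1$ oracles.

**Lemma 5.** *For every $k$ and every sequence of reals $w_0,w_1,\dots$, there are strings $\sigma_u$, for $u\in2^{<\omega}$, with the following properties.*

(i) *The strings $\sigma_u$ with $|u|=n$ are distinct and have a common length $\ell_n\ge3n+k+2$. They are computed uniformly from $k$, $n$ and $(w_0\oplus\dots\oplus w_n)''$. Both $\sigma_{u0}$ and $\sigma_{u1}$ properly extend $\sigma_u$.*

(ii) *The map $\pi(y)=\bigcup_n\sigma_{y\restriction n}$ takes all its values outside $U_1^{w_0}$.*

(iii) *If $y_1\restriction n,\dots,y_p\restriction n$ are distinct, then $\pi(y_1)\oplus\dots\oplus\pi(y_p)$ is $w_n$-random.*

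*Proof.* Let $I_n$ be the set of binary strings of length $n$, and let $X_n=(2^\omega)^{I_n}$. We construct sets $F_n\subseteq G_n\subseteq X_n$ of positive measure, each of which is $\Pi^0_1(w_0\oplus\dots\oplus w_n)$. Start with $G_0=2^\omega\setminus U_1^{w_0}$.

*From $G_n$ to $F_n$.* Regard $U_j^{w_n}$ as a subset of $X_n$. Take the least $j$ for which $G_n\setminus U_j^{w_n}$ has positive measure. Almost every point of $X_n$ has pairwise distinct coordinates. By countable additivity, there are therefore distinct strings $(\sigma_u)_{u\in I_n}$ of a common length $\ell_n\ge3n+k+2$, greater than all earlier lengths, such that
$$F_n=\big(G_n\setminus U_j^{w_n}\big)\cap\prod_{u\in I_n}[\sigma_u]$$
has positive measure. Take the first such tuple of strings in a fixed computable enumeration.

*From $F_n$ to $G_{n+1}$.* Put
$$G_{n+1}=\big\{(x_v)_{v\in I_{n+1}}:(x_{u^\frown c(u)})_{u\in I_n}\in F_n\text{ for every }c:I_n\to2\big\}.$$
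This is a finite intersection of computable preimages of $F_n$, so it has the required complexity.

To see that it has positive measure, use the Lebesgue density theorem to choose a box $\prod_{u\in I_n}[\tau_u]$ in which $F_n$ has relative measure greater than $1-2^{-2^n}$. For each $u$, choose $x_{u0}$ and $x_{u1}$ uniformly in $[\tau_u]$, with all choices independent. For each of the $2^{2^n}$ functions $c$, the selected tuple misses $F_n$ with probability less than $2^{-2^n}$. So with positive probability all the selected tuples lie in $F_n$.

*Proof of (i).* Every point of $G_{n+1}$ has $x_{u0},x_{u1}\in[\sigma_u]$. Since $F_{n+1}$ is a nonempty subset of $G_{n+1}$, the strings $\sigma_{u0}$ and $\sigma_{u1}$ properly extend $\sigma_u$. Up to level $n$, the construction only asks whether given $\Pi^0_1(w_0\oplus\dots\oplus w_n)$ classes have positive measure. These are $\Sigma^0_2$ questions in that oracle, so its double jump answers them uniformly.

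*Proof of (ii) and (iii).* Fix $n$, and for each $u\in I_n$ let $y_u$ be a real extending $u$. We claim that
$$(\pi(y_u))_{u\in I_n}\in F_n.\tag{2}$$

We first show by induction on $m\ge n$ that every $(x_v)_{v\in I_m}\in F_m$ satisfies $(x_{y_u\restriction m})_{u\in I_n}\in F_n$. The case $m=n$ is trivial. For the step, consider a point of $F_{m+1}$. The strings $y_u\restriction m$ are distinct, so there is $c:I_m\to2$ with $c(y_u\restriction m)=y_u(m)$ for all $u$. The tuple selected by $c$ lies in $F_m$, and the induction hypothesis applies to it.

Each $F_m$ is nonempty. Hence for every $m\ge n$, the set $F_n$ contains a point whose $u$th coordinate extends $\sigma_{y_u\restriction m}$ for all $u$. Since $F_n$ is closed, (2) follows.

The case $n=0$ gives (ii). In general $F_n$ misses some $U_j^{w_n}$, so the tuple in (2) is $w_n$-random. Passing to subtuples gives (iii). ∎

### Proof of Theorem A

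Using Lemma 5, define
$$D_k(w_0,\dots,w_n)=\{\sigma_u:|u|=n\}.$$
This is a scheme, by (i) and the equality $2^n\cdot2^{-3n-k-2}=2^{-2n-k-2}$. Let $k$ be given by Lemma 4. From now on, let $\sigma_u$ and $\pi$ be those obtained from this $k$ and the sequence
$$w_n=z_{r_n(\zeta)}.$$
Note that $w_0=z_{\zeta+\omega}$. The map $\pi$ is continuous and injective, so
$$P=\operatorname{ran}\pi=\bigcap_n[E_k(\zeta,n)]$$
is perfect.

(1) Let $y_1,\dots,y_p$ be distinct, and let $z\in L_\Sigma$ be a real. For large $n$, the strings $y_i\restriction n$ are distinct. By Lemma 3(a), for large $n$ the real $z$ is a column of $w_n$. So $\pi(y_1)\oplus\dots\oplus\pi(y_p)$ is $z$-random by Lemma 5(iii). As $z$ was arbitrary, this join is $\Sigma$-random.

(2) This follows from Lemma 5(ii) and Lemma 4.

(3) We have $\mu(P)\le2^{-2n-k-2}$ for all $n$, so $P$ is null. Let $\varphi(x)$ say:

> There is an extendible pair $(\alpha,\beta)$ such that no extendible pair has smaller second coordinate, and for every $n$ the real $x$ extends a member of $E_k(\alpha,n)$, as defined over $L_\beta$.

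This is a $\Sigma_1$ statement, and its only possible witness is $(\zeta,\Sigma)$. Thus $L_{\lambda^x}[x]\models\varphi(x)$ if and only if $\lambda^x>\Sigma$ and $x\in P$. By part (2), this is equivalent to $x\in P$. So $P$ is semidecidable by (F2). ∎

### Proof of Theorem B

We first show that for every real $y$,
$$s_\zeta\le_\infty y\iff\lambda^y>\Sigma.\tag{3}$$
The implication from right to left follows from (F2), since $s_\zeta\in L_\Sigma$.

Suppose that $t=s_\zeta\le_\infty y$ and $\lambda^y\le\Sigma$. By Lemma 1, (F1) and (F2), we have $t\in L_\zeta[y]\prec_2L_\Sigma[y]$. For each $\delta<\zeta$, the statement "$s_\gamma=t$ for some limit $\gamma>\delta$" reflects from $L_\Sigma[y]$ to $L_\zeta[y]$. The $\Pi_2$ statement that this holds for all $\delta$ then passes back to $L_\Sigma[y]$. So some limit $\gamma\in(\zeta,\Sigma)$ has $s_\gamma=s_\zeta$. This $\gamma$ bounds all the $r_n(\zeta)$, contrary to Lemma 3(a). This proves (3).

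The first assertion of Theorem B follows from (3), Lemma 1 and Theorem CS.

For the second, it remains to find a counterexample in the degree of any given $y\ge_\infty s_\zeta$. Put $x=\pi(y)\in P$. The map $u\mapsto\sigma_u$ is definable over $L_\Sigma$ from $\zeta$, so it belongs to $L_{\Sigma+1}$. Both $\lambda^x$ and $\lambda^y$ exceed $\Sigma$, so both $x$ and $y$ compute this map. Relative to the map, $x$ and $y$ are Turing equivalent. Hence $x\equiv_\infty y$. ∎

## 6. The set of ITTM-random reals

The set $R$ has measure one, since there are only countably many programs. For $i<\omega$ and $\alpha<\beta<\Sigma$, put
$$
\begin{aligned}
B(i,\alpha,\beta)&=\{x:s^x_\gamma(i)=0\text{ for all }\gamma\in[\alpha,\beta)\},\\
A(i,\alpha,\beta)&=B(i,\alpha,\beta)\cap\{x:s^x_\zeta(i)=1\},\\
N(i,\alpha)&=\bigcap_{\alpha<\beta<\Sigma}A(i,\alpha,\beta).
\end{aligned}
$$
The sets $A(i,\alpha,\beta)$ and $B(i,\alpha,\beta)$ are $\Delta^1_1$ in any real coding an ordinal above $\max(\beta,\zeta)$. Such a real exists in $L_\Sigma$, so these sets have Borel codes in $L_\Sigma$.

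**Lemma 6.** *A real is in $R$ if and only if it is $\Sigma$-random and lies in no $N(i,\alpha)$.*

*Proof.* Let $x\in R$. By Theorem CS and Lemma 1, $x$ is $\Sigma$-random and $L_\zeta[x]\prec_2L_\Sigma[x]$. A cell that is eventually $0$ below $\Sigma$ is therefore eventually $0$ below $\zeta$. So $x$ lies in no $N(i,\alpha)$.

By $\Sigma_1$-elementarity, $x$ also avoids the sets
$$B(i,\alpha,\zeta)\setminus B(i,\alpha,\beta)\qquad(\alpha<\zeta<\beta<\Sigma).\tag{4}$$
Since $R$ has measure one, these sets are null.

Conversely, let $x$ be $\Sigma$-random and lie in no $N(i,\alpha)$. Then $x$ avoids the sets (4), which are null and coded in $L_\Sigma$. Hence if $s^x_\zeta(i)=0$, cell $i$ stays $0$ throughout $[\zeta,\Sigma]$. If $s^x_\zeta(i)=1$, then $s^x_\Sigma(i)=1$, because $x$ lies in no $N(i,\alpha)$. So $(\zeta,\Sigma)$ is a loop for $x$. Lemmas 1 and 2 give $\Sigma^x=\Sigma$, and Theorem CS gives $x\in R$. ∎

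We now force with closed sets of positive measure, following the method of Yu [Y] and Monin [Mo]. A *condition* is a nonempty closed set $F$, coded in $L_\Sigma$, such that every nonempty $F\cap[\sigma]$ has positive measure. A family of conditions is *dense* if every condition has a subset in the family.

Every Borel set of positive measure coded in $L_\Sigma$ contains a condition. To find one, take a closed subset of positive measure by (F3), and delete the basic open sets that meet it in a null set.

**Lemma 7.** *Given countably many dense families, some $x\in R$ belongs to a member of each family.*

*Proof.* For each null Borel set coded in $L_\Sigma$, the conditions disjoint from it are dense.

The conditions disjoint from a given $N(i,\alpha)$ are also dense. Indeed, $N(i,\alpha)$ is null by Lemma 6, and it is the intersection of the countable decreasing family of sets $A(i,\alpha,\beta)$. Given a condition $F$, some $\beta$ therefore has $\mu(A(i,\alpha,\beta))<\mu(F)$. Then $F\setminus A(i,\alpha,\beta)$ contains a condition.

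Take a decreasing sequence of conditions that meets all these families and the given ones. Its intersection is nonempty by compactness, and is contained in $R$ by Lemma 6. ∎

### Proof of Theorem C(1)

We show that for every real $z$:
$$\text{if every member of }R\text{ is }z\text{-random, then so is every }\Sigma\text{-random real.}\tag{5}$$

Assume that every member of $R$ is $z$-random. If every $U^z_j$ met every condition, then for each $j$ the conditions contained in the open set $U^z_j$ would be dense. Lemma 7 would then give a member of $R$ in $\bigcap_jU^z_j$, which is impossible.

So some condition $F$ misses some $U^z_j$, and hence consists of $z$-random reals. Let $F^*$ be the closure of $F$ under changing finitely many bits. It also consists of $z$-random reals, and it is coded in $L_\Sigma$. By the zero–one law it has measure one, so it contains every $\Sigma$-random real. This proves (5).

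If $R$ were the set of reals that are $z$-random for all $z\in Z$, then by (5) it would contain every $\Sigma$-random real. This contradicts Theorem A.

For $\alpha\le\Sigma$, Theorem A gives a real outside $R$ that is random over $L_\alpha$. For $\alpha>\Sigma$, let $z=\pi(0^\omega)$. This real is $\Sigma$-random and is not $z$-random. By (5), some $x\in R$ lies in the null set $\bigcap_jU^z_j$. Since $z$ is definable over $L_\Sigma$, this null set has a code in $L_{\Sigma+1}$. So $x$ is not random over $L_\alpha$. ∎

### Proof of Theorem C(2)

*Upper bound.* By (F3), each $A(i,\alpha,\beta)$ is contained in a $G_\delta$ set $H(i,\alpha,\beta)$ of the same measure that is coded in $L_\Sigma$. The two sets have the same $\Sigma$-random members. By Lemma 6,
$$2^\omega\setminus R=\Big(\bigcup_{z\in2^\omega\cap L_\Sigma}\ \bigcap_jU^z_j\Big)\cup\Big(\bigcup_{i<\omega,\ \alpha<\Sigma}\ \bigcap_{\alpha<\beta<\Sigma}H(i,\alpha,\beta)\Big).$$
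Since $\Sigma$ is countable, this is a countable union of $G_\delta$ sets. Hence $R$ is $\mathbf\Pi^0_3$.

*Lower bound.* Suppose $R=\bigcup_mQ_m$, where each $Q_m$ is $G_\delta$. Fix $m$ and a condition $F$. Let $z\in L_\Sigma$ code the tree $\{\sigma:F\cap[\sigma]\ne\emptyset\}$.

The leftmost points of the nonempty sets $F\cap[\sigma]$ are Turing reducible to $z$, and they are dense in $F$. So $F\cap\bigcap_jU^z_j$ is a dense $G_\delta$ subset of $F$. It is disjoint from $R$, and hence from $Q_m$. By the Baire category theorem, $Q_m\cap F$ is not dense in $F$. Thus some nonempty $F\cap[\sigma]$, which is again a condition, misses $Q_m$.

So for each $m$ the conditions disjoint from $Q_m$ are dense. Lemma 7 gives a member of $R$ outside every $Q_m$, a contradiction. ∎
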